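\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The heuristic APD-algorithm]{Lagrange's Theorem fails for the heuristic APD-algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Karpenkov conjectured that his algebraic periodicity detecting algorithm is periodic on every basis of a real number field. We show that, as defined, it can break down in every field of degree at least three. In every composite degree we also give bases on which it runs forever, with no ties, and never produces two proportional vectors.
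\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, the Euclidean algorithm applied to a basis of a real quadratic field eventually produces a vector proportional to an earlier one. Hermite's problem asks for an analog in higher degree. The classical candidate is the Jacobi--Perron algorithm \cite{Perron}, which is believed to fail already for cubic fields.

In \cite{K1}, Karpenkov proposed two algorithms that are steered by the conjugates of the input. For one of them, the $\sin^2$-algorithm, he proved periodicity in the totally real cubic case \cite{K2} and, for a complex version, in the remaining cubic case \cite{K3}. The other is the \emph{heuristic algebraic periodicity detecting algorithm}, or APD-algorithm, which is defined in every degree. In \cite[Sections 2.3 and 3]{K1} it is conjectured to be periodic on all cubic vectors, the conjecture is extended to arbitrary degree, and all quartic experiments are reported to support it. The recent paper \cite[Section 5]{K3} records that the question is open and that no non-periodic case has been found.

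We recall the algorithm. Let $K\subset\R$ be a number field of degree $d$ and let $x=(x_1,\dots,x_d)$ be a \emph{positive basis} of $K$, that is, a basis over $\Q$ consisting of positive numbers. Form the matrix whose rows are the $d$ conjugates of $x$. For $c\in\R^d$, let $D_i(c)$ be the determinant of this matrix with its $i$th row replaced by $c$. The \emph{Markov--Davenport characteristic} is
\[
\chi_x(c)=D_1(c)D_2(c)\cdots D_d(c).
\]
A digit $a\in\Z^{d-1}$ is \emph{admissible} if $a\neq0$ and $0\le a_j\le x_j/x_d$ for all $j$. One step of the algorithm picks an admissible digit minimizing $|\chi_x(a_1,\dots,a_{d-1},1)|$ and replaces $x$ by
\begin{equation}\label{eq:step}
(x_2-a_2x_d,\ \dots,\ x_{d-1}-a_{d-1}x_d,\ x_d,\ x_1-a_1x_d).
\end{equation}
There are also two preliminary steps, which we leave out of our numbering. The first reduces $x_1,\dots,x_{d-1}$ modulo $x_d$, and the second applies \eqref{eq:step} with $a=0$.

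We say that the algorithm \emph{breaks down} if it reaches a vector with no admissible digit. As is customary for the Jacobi--Perron algorithm, we call a run \emph{periodic} if its vectors at two different steps are proportional. Equivalently, the earlier vector is an eigenvector of the product of the intervening integer matrices. This product is the element of the Dirichlet group that the algorithm is designed to find.

We will prove the following.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every real number field of degree at least $3$ has a positive basis on which the APD-algorithm breaks down.
\item Let $d$ be composite. Infinitely many real number fields of degree $d$, including all those with a quadratic subfield, have a positive basis on which the APD-algorithm never breaks down, has a unique minimizing digit at every step, and is not periodic.
\end{enumerate}
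\end{thm}

Part (1) refutes the conjecture as stated, in every degree $d\ge3$. It reflects a gap in the definition: \cite{K1} asserts that the next-to-last coordinate always remains the largest, and this can fail. The gap can be closed, for instance by using the digit $0$ when no digit is admissible. Part (2) is the main result, and it is unaffected by any such repair or by any rule for breaking ties. A concrete instance is
\begin{equation}\label{eq:example}
x=\left(\sqrt2\,\varphi^{-6},\ \sqrt2\,\varphi^{-3},\ \varphi^{-1},\ 1\right),\qquad \varphi=\frac{1+\sqrt5}{2}.
\end{equation}

The idea is to split the coordinates into blocks, each spanning a line over a subfield. We arrange that minimizing $|\chi_x|$ never mixes two blocks. Each block is then an eigenvector of its own integer matrix, and we make the eigenvalues differ. Separation of the coordinates into groups of different sizes is a familiar cause of non-convergence for subtractive algorithms (see \cite{MN,Nogueira}). Here size alone does not keep the blocks apart, and we use the finiteness theorem for unit equations.

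Theorem \ref{thm:main} has two limitations.

First, in part (2) the \emph{digits} do repeat, although the vectors do not. This repetition is spurious: its matrix does not have the vector as an eigenvector, and one and the same sequence of digits arises from infinitely many different fields. We do not decide whether a repaired algorithm can have a sequence of digits that is not eventually periodic.

Second, part (2) needs an intermediate field. For a repaired algorithm in prime degree, and in particular in degree $3$, the question of periodicity remains open.

\section{Background}

\subsection{More on the Markov--Davenport characteristic}

We write $\Nm$ and $\Tr$ for the norm and trace from $K$ to $\Q$, and use subscripts for other extensions. The \emph{dual basis} $e=(e_1,\dots,e_d)$ of $x$ is defined by $\Tr(e_ix_j)=\delta_{ij}$.

Let $c\in\Q^d$ and $v=\sum_j c_je_j$. Then $c_j=\Tr(vx_j)$, so $c=\sum_\sigma\sigma(v)\sigma(x)$, where $\sigma$ runs over the embeddings of $K$ in $\C$. If $\Delta\ne0$ is the determinant of the matrix of conjugates of $x$, then Cramer's rule gives
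\begin{equation}\label{eq:norm}
\chi_x(c)=\Delta^d\,\Nm(c_1e_1+\dots+c_de_d).
\end{equation}

\subsection{More on the algorithm}

In all of our inputs $x_d$ will be the largest coordinate. The preliminary steps then merely rotate $x$ to $(x_2,\dots,x_d,x_1)$. It is convenient to undo all rotations and move a pointer instead. By \eqref{eq:norm}, the algorithm takes the following form.

At step $t=1,2,\dots$, the \emph{pivot} is the index $p\in\{1,\dots,d\}$ with $p\equiv t\pmod d$. A digit $(a_j)_{j\ne p}$ is admissible if it is non-zero and $0\le a_j\le x_j/x_p$. Its \emph{candidate} is
\[
v=e_p+\sum_{j\ne p}a_je_j .
\]
We choose an admissible digit for which $|\Nm(v)|$ is least, replace $x_j$ by $x_j-a_jx_p$ for $j\ne p$, and replace $e_p$ by $v$. The new bases are again dual to each other, and the new $x$ is positive because the ratios $x_j/x_p$ are irrational. In the notation of the introduction, the vector on which this step acts is $(x_{p+1},\dots,x_d,x_1,\dots,x_p)$.

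The algorithm breaks down exactly when $x_p$ is the largest coordinate. We call $d$ consecutive steps with pivots $1,\dots,d$ a \emph{round}. All of this also makes sense for $d=2$.

Multiplying $x$ by a positive $c\in K$ divides $e$ by $c$. This changes neither the admissible digits nor the minimizing ones.

\subsection{Two finiteness theorems}

The first result is due to Evertse \cite{Evertse} and to van der Poorten and Schlickewei \cite{PS}.

\begin{thm}\label{thm:unit}
Let $E$ be a number field, let $\Gamma$ be a finitely generated subgroup of $E^\times$, let $g\in E^\times$, and let $s\ge1$. The equation $z_1+\dots+z_s=g$ has only finitely many solutions in $\Gamma^s$ for which no non-empty subsum of the left side vanishes.
\end{thm}

The second is due to Corvaja and Zannier \cite{CZ}, and is needed only when $d$ is odd. Here $h$ is the absolute logarithmic height.

\begin{thm}\label{thm:gcd}
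Let $E$ be a number field and let $\delta>0$. For all but finitely many pairs $(a,b)$ of multiplicatively independent units of $E$, the ideal $(a-1,b-1)$ of $\OO_E$ has norm at most $\exp(\delta\max\{h(a),h(b)\})$.
\end{thm}

\section{Lemmas}

\subsection{Stable bases}

Let $k\subset\R$ be a number field of degree $m\ge2$, and let $y$ be a positive basis of $k$ with dual basis $f$. We call $y$ \emph{stable}, with \emph{multiplier} $\lambda$, if the following hold:
\begin{itemize}
\item $y_m$ is the largest coordinate of $y$;
\item each step of the first round on $y$ has exactly one minimizing admissible digit;
\item this round replaces $f$ by $\lambda f$, where $\lambda>1$ is a unit of $k$.
\end{itemize}
Every later round then uses the same digits, multiplies $f$ by $\lambda$, and divides $y$ by $\lambda$. We need fields having stable bases with two different multipliers. Lemma \ref{lem:quadratic} provides them in degree $2$, and Lemma \ref{lem:prime} in every prime degree.

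\begin{lemma}\label{lem:quadratic}
In a real quadratic field, every unit $\lambda>1$ of norm $1$ is the multiplier of a stable basis.
\end{lemma}

\begin{proof}
Let $T=\lambda+\lambda^{-1}$, an integer with $T\ge3$. Take $f=(1,\lambda-1)$, which is dual to
\[
y=\frac{1}{\lambda-\lambda^{-1}}\,(1-\lambda^{-1},\,1).
\]
Since $1<y_2/y_1<2$, the only admissible digit at the first step is $1$. That step replaces $f_1$ by $\lambda$ and $y_2$ by $y_2/\lambda$.

At the second step the relevant ratio is $\lambda y_1/y_2=\lambda-1$, which has integer part $T-2$. The candidates are therefore $s\lambda-1$ with $2\le s\le T-1$, and
\[
|\Nm_{k/\Q}(s\lambda-1)|=s(T-s)-1 .
\]
On this range the minimum is attained only at $s=T-1$. The new value of $f_2$ is $(T-1)\lambda-1=\lambda(\lambda-1)$, as required.
\end{proof}

Now let $m$ be a prime. The polynomial
\[
X(X+3)(X+6)\cdots(X+3(m-1))-1
\]
has a root $\theta$ in $(0,1)$, and it changes sign on each of the intervals $(-3j-1,-3j+1)$ with $1\le j<m$. It is irreducible, since a monic integer factor not vanishing at $\theta$ would have constant term $\pm1$ and all its roots outside the unit disk. So $k=\Q(\theta)$ is totally real of degree $m$.

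Write $1/\theta=\varepsilon^s$, with $\varepsilon>1$ a unit of $k$ and $s$ maximal. Since $\theta$ has negative conjugates, $s$ is odd. Hence the conjugates of $\varepsilon$ other than itself lie in $(-1,0)$, and $\varepsilon$ is not a proper power in $\OO_k^\times/\{\pm1\}$. We keep this $k$ and $\varepsilon$ for the next two lemmas.

\begin{lemma}\label{lem:units}
Let $B>0$. If $n$ is sufficiently large and $u=\varepsilon^n$, then every unit $w$ of $k$ with $w\in\Z[u]$ and $h(w)\le Bn$ has the form $\pm u^j$ with $j\in\Z$.
\end{lemma}

\begin{proof}
Let $E$ be the normal closure of $k$. Fix an embedding $\sigma$ of $k$ other than the inclusion, and let $\gamma=\varepsilon/\sigma(\varepsilon)$. The conjugates of $\varepsilon$ have distinct absolute values. So for each embedding $\tau$ of $E$, the number $c_\tau=\frac12\bigl|\log|\tau(\gamma)|\bigr|$ is positive. For $l\ge1$ we have
\[
|\Nm_{E/\Q}(\gamma^l-1)|=\prod_\tau\frac{|\tau(\gamma)^l-1|}{|\tau(\gamma)|^{l/2}},
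\]
and the factor indexed by $\tau$ is either $2\sinh(lc_\tau)$ or $2\cosh(lc_\tau)$. For large $n$ we have $\cosh((n-1)c_\tau)<\sinh(nc_\tau)$. Thus there is a $c>0$ such that, for large $n$,
\begin{align}
|\Nm_{E/\Q}(\gamma^n-1)|&\ge \exp(cn),\label{eq:growth}\\
|\Nm_{E/\Q}(\gamma^n-1)|&>|\Nm_{E/\Q}(\gamma^l-1)|>0\qquad(0<l<n).\label{eq:monotone}
\end{align}

For any unit $w$ lying in $\Z[u]$, the number $u-\sigma(u)$ divides $w-\sigma(w)$. Therefore
\begin{equation}\label{eq:divides}
\gamma^n-1\quad\text{divides}\quad w/\sigma(w)-1\quad\text{in }\OO_E .
\end{equation}
Suppose also that $h(w)\le Bn$. Then the units $\gamma^n$ and $w/\sigma(w)$ have height $O(n)$. By \eqref{eq:growth}, \eqref{eq:divides}, and Theorem \ref{thm:gcd}, they are multiplicatively dependent once $n$ is large. As $\gamma$ is not a root of unity, $(w/\sigma(w))^b=\gamma^a$ for some integers $a,b$ with $b\ne0$.

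This says that $\sigma$ fixes $w^b\varepsilon^{-a}$. The elements of $k$ fixed by $\sigma$ form a proper subfield, which is $\Q$ because $m$ is prime. Hence $w^b=\pm\varepsilon^a$. Since $\varepsilon$ is not a proper power, $w=\pm\varepsilon^l$ for some $l\in\Z$.

Finally, let $l_0$ be the remainder of $l$ modulo $n$. Since $u^{-1}\in\Z[u]$, we have $\varepsilon^{l_0}\in\Z[u]$. By \eqref{eq:divides}, $\gamma^n-1$ divides $\gamma^{l_0}-1$, and \eqref{eq:monotone} forces $l_0=0$.
\end{proof}

The power bases in the next lemma are the classical source of Jacobi--Perron expansions of period one. The point to be checked is that the APD-algorithm has no choice but to use the same digits.

\begin{lemma}\label{lem:prime}
For every sufficiently large odd $n$, the field $k$ has a stable basis with multiplier $\varepsilon^{mn}$.
\end{lemma}

\begin{proof}
Let $u=\varepsilon^n$. Write its other conjugates as $-v_1,\dots,-v_{m-1}$, so that $v_i>0$ and $uv_1\cdots v_{m-1}=1$. Take $n$ large enough that $u>2$ and $\sum v_i<1$. The minimal polynomial of $u$ is
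\[
P(X)=(X-u)\sum_{j=0}^{m-1}b_jX^j,\qquad\text{where}\quad\sum_{j=0}^{m-1}b_jX^j=\prod_{i=1}^{m-1}(X+v_i).
\]
Since $b_{j-1}\le b_j\sum v_i$, we have $1/u=b_0<b_1<\dots<b_{m-1}=1$. The basis $f=(1,u,\dots,u^{m-1})$ is dual to $y=(b_0,\dots,b_{m-1})/P'(u)$, which is positive and has its largest coordinate last.

The equation $P(u)=0$ reads
\begin{equation}\label{eq:recurrence}
u^m=1+a_1u+\dots+a_{m-1}u^{m-1},\qquad a_j=ub_j-b_{j-1}\in\Z .
\end{equation}
Here $0<a_j<b_j/b_0$ and $a_{m-1}>1$. So $(a_j)$ is admissible at the first step, and its candidate is the unit $u^m$. Every candidate is a non-zero algebraic integer, so this digit is minimizing.

Let $w=1+\sum_{j=1}^{m-1} c_ju^j$ be the candidate of any minimizing digit. Then $w$ is a unit and $w>1$. Also $0\le c_j\le b_j/b_0\le u$, so $h(w)=O(n)$. Lemma \ref{lem:units} gives $w=u^l$ with $l\ge1$. Consider the coefficient of $1$ when $u^l$ is written in the basis $f$. It is $0$ for $l<m$, and by \eqref{eq:recurrence} it is at least $a_{m-1}>1$ for $l>m$. Hence $l=m$, and the minimizing digit is unique.

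After the first step the dual basis, read cyclically from the next pivot, is $(u,u^2,\dots,u^m)=uf$. So every step is a rescaled copy of the first, and a round multiplies $f$ by $u^m$.
\end{proof}

\subsection{Joining stable bases}

We next show that several stable bases of $k$ can be made to run side by side in any real extension of $k$.

\begin{lemma}\label{lem:finite}
Let $K/k$ be an extension of number fields, let $L$ be a finitely generated additive subgroup of $K$, and let $c\in K^\times$, $g\in k^\times$, and $C>0$. Only finitely many $v\in L$ satisfy
\[
\Tr_{K/k}(cv)=g\qquad\text{and}\qquad|\Nm(v)|\le C .
\]
\end{lemma}

\begin{proof}
Such $v$ are non-zero and have bounded denominator and bounded norm. They therefore generate only finitely many fractional ideals. By Dirichlet's unit theorem, all conjugates of the numbers $cv$ lie in one finitely generated multiplicative group.

We have $\sum_\sigma\sigma(cv)=g$, the sum being over the embeddings of $K$ that fix $k$. Choose a minimal set $I$ of these embeddings with $\sum_{\sigma\in I}\sigma(cv)=g$. Since $g\ne0$, the set $I$ is non-empty and no non-empty subsum over it vanishes. By Theorem \ref{thm:unit}, there are finitely many possibilities for the numbers $\sigma(cv)$ with $\sigma\in I$. Any one of them determines $v$.
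\end{proof}

\begin{lemma}\label{lem:join}
Let $k\subset K\subset\R$ be number fields with $[k:\Q]=m$ and $[K:k]=r$. Let $y^1,\dots,y^r$ be stable bases of $k$ with multipliers $\lambda_1\ge\dots\ge\lambda_r$. Then $K$ has a positive basis $x$, consisting of $r$ consecutive blocks proportional to $y^1,\dots,y^r$, with the following properties.
\begin{enumerate}
\item The last coordinate of $x$ is the largest.
\item At every step there is exactly one minimizing admissible digit. If the pivot is in block $i$, this digit vanishes outside block $i$, and inside block $i$ it is the corresponding digit for $y^i$.
\end{enumerate}
In particular, every round divides block $i$ by $\lambda_i$.
\end{lemma}

\begin{proof}
Let $f^i$ be the dual basis of $y^i$. After rescaling by positive integers we may assume that each $f^i$ lies in $\OO_k$. Choose a basis $\omega_1^*,\dots,\omega_r^*$ of $K$ over $k$ consisting of positive numbers. Let $\omega_1,\dots,\omega_r$ be its dual basis for $\Tr_{K/k}$, and let $L=\sum_i\OO_k\omega_i$.

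Let $G$ be the set of all candidates that occur in the first round on any $y^i$, where we include the candidate of the digit $0$ as well as those of the admissible digits. This is a finite subset of $\OO_k\setminus\{0\}$. Put
\[
C=\max\{|\Nm(g\omega_i)|: g\in G,\ 1\le i\le r\}.
\]
If $q\in\sum_{l>i}\OO_k\omega_l$, then $\Tr_{K/k}(\omega_i^*(g\omega_i+q))=g$. By Lemma \ref{lem:finite}, for each $i$ and each $g\in G$, only finitely many such $q$ satisfy $|\Nm(g\omega_i+q)|\le C$. Choose a positive integer $M$ so large that none of these finitely many $q$, other than $0$, lies in $ML$. Then
\begin{equation}\label{eq:barrier}
|\Nm(g\omega_i+q)|>C\qquad\text{for all } g\in G \text{ and } 0\ne q\in M\sum_{l>i}\OO_k\omega_l .
\end{equation}

For integers $n_1,\dots,n_r$ still to be chosen, define
\[
x_{ij}=M^{-i}\lambda_i^{-n_i}\,y^i_j\,\omega_i^*,\qquad e_{ij}=M^{i}\lambda_i^{n_i}\,f^i_j\,\omega_i\qquad(1\le i\le r,\ 1\le j\le m),
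\]
ordered lexicographically. By transitivity of the trace these are dual bases of $K$, and $x$ is positive.

Consider the process in which each block simply follows the digits of its own $y^i$. Number the rounds $n=0,1,2,\dots$. There are constants $0<\alpha<\beta$, independent of $n$ and of the $n_i$, such that throughout round $n$ the coordinates of block $i$ lie in
\[
[\alpha\lambda_i^{-n-n_i},\ \beta\lambda_i^{-n-n_i}].
\]
Take $n_r=0$, and choose $n_{r-1},\dots,n_1$ in turn so that $\beta\lambda_i^{-n_i}<\alpha\lambda_{i+1}^{-n_{i+1}}$. Because $\lambda_i\ge\lambda_{i+1}$, every coordinate of block $i$ is at all times smaller than every coordinate of block $i+1$. Since $y^r$ has its largest coordinate last, this proves (1).

We prove (2) by induction on the step. Suppose that the algorithm has agreed with this process so far, that we are in round $n$, and that the pivot is in block $i$. An admissible digit vanishes on the earlier blocks, whose coordinates are smaller than the pivot coordinate. Its part in block $i$ is either $0$ or admissible at the corresponding step for $y^i$. As the multipliers are units of $k$, its candidate has the form
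\[
M^i\lambda_i^{n+n_i}(g\omega_i+q),\qquad g\in G,\quad q\in M\sum_{l>i}\OO_k\omega_l .
\]
Moreover $q=0$ exactly when the digit vanishes outside block $i$.

The factor $M^i\lambda_i^{n+n_i}$ is common to all candidates and may be ignored. Admissible digits with $q=0$ exist, because $y^i$ is stable. By \eqref{eq:barrier}, each of them gives a smaller absolute norm than any digit with $q\ne0$. When $q=0$ we have
\[
|\Nm(g\omega_i)|=|\Nm_{k/\Q}(g)|^r\,|\Nm(\omega_i)|,
\]
so the unique minimizing digit is the one used for $y^i$. This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\textbf{Part (1):} Let $K$ have degree $d\ge3$. Write $K_\R=K\otimes\R$ as a product of copies of $\R$ and $\C$, and extend $\Nm$ and $\Tr$ to it. Let $\iota$ be the idempotent of the factor given by the inclusion $K\subset\R$. If $e$ and $x$ are dual bases of $K$, then $\Tr(\iota x_j)$ is the real number $x_j$. So $x$ is the coordinate vector of $\iota$ in the basis $e$.

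Put $s_1=1$, $s_2=4/3$, $s_d=5/3$, and $s_j=1/2$ for $2<j<d$. Consider the affine space of all $e\in K_\R^d$ with $\sum_j s_je_j=\iota$. It contains $\R$-bases of $K_\R$, so these are dense in it. It also contains the point
\[
e_1=1,\qquad e_2=\frac{3\iota+2}{4},\qquad e_d=-1,\qquad e_j=0\quad(2<j<d).
\]
At this point
\begin{equation}\label{eq:choice}
|\Nm(e_1+e_d)|<\min\{|\Nm(e_1+e_2)|,\ |\Nm(e_1+e_2+e_d)|\},
\end{equation}
since the left side is $0$ and all components of $e_2$ are positive. Hence the affine space contains an $\R$-basis satisfying \eqref{eq:choice}. As $K$ is dense in $K_\R$, there is a nearby basis $e$ of $K$ that satisfies \eqref{eq:choice} and whose dual basis satisfies
\[
0<x_1<x_2<x_d<2x_1,\qquad 0<x_j<x_1\quad(2<j<d).
\]

Run the algorithm on $x$. At the first step there are three admissible digits, and their candidates are the three elements in \eqref{eq:choice}. So the algorithm replaces $x_d$ by $x_d-x_1<x_1$ and leaves the other coordinates alone. Now $x_2$ is the largest coordinate and the next pivot is $2$, so the algorithm breaks down.

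\textbf{Part (2):} Suppose that a real field $K$ of degree $d$ has a proper subfield $k$ with two stable bases whose multipliers satisfy $\mu>\lambda$. Apply Lemma \ref{lem:join}, using the first basis for $y^1,\dots,y^{r-1}$ and the second for $y^r$. On the resulting basis of $K$, the algorithm never breaks down and meets no ties.

Suppose the vectors at two different steps were proportional. The factor would be a positive element of $K$. Since the minimizing digits are unique and unchanged by rescaling, the run would contain only finitely many vectors up to proportionality. The ratio of the largest coordinate to the smallest would then be bounded. But each round multiplies $x_d/x_1$ by $\mu/\lambda>1$. This contradiction shows that the run is not periodic.

It remains to supply the fields. If $K$ has a quadratic subfield $k$, then $k$ is real and $k\ne K$, and Lemma \ref{lem:quadratic} gives stable bases with multipliers $\lambda$ and $\lambda^2$.

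For an arbitrary composite $d$, write $d=mr$ with $m$ prime and $r\ge2$. Lemma \ref{lem:prime} gives a real field $k$ of degree $m$ having stable bases with different multipliers. For each prime $\ell$ unramified in $k$, the real field $K=k(\ell^{1/r})$ has degree $d$, by Eisenstein's criterion. Since $\ell$ ramifies in $K$, we obtain infinitely many fields in this way. By Lemma \ref{lem:join}, the sequence of digits is the same for all of them. \qed

\section{Examples}

We finish with an explicit example for each part of the theorem. Neither uses Theorem \ref{thm:unit} or Theorem \ref{thm:gcd}.

For part (1), let $\theta=\sqrt[3]{2}$ and
\[
x=(\theta^2-2\theta+2,\ \theta,\ \theta^2-2\theta+3)=(1.067\ldots,\ 1.259\ldots,\ 2.067\ldots).
\]
The dual basis is $(3-\theta^2,\ \theta+2,\ \theta^2-2)/(3\theta^2)$. Up to this common denominator, the admissible digits $(a_2,a_3)=(0,1),(1,0),(1,1)$ have candidates $1$, $5+\theta-\theta^2$, and $3+\theta$, of norms $1$, $153$, and $29$. The first is chosen. It leaves $x_2$ as the largest coordinate, and the algorithm breaks down.

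For part (2), take the basis \eqref{eq:example} of $\Q(\sqrt2,\sqrt5)$. Let $u=\varphi^3$, so that $u^2=1+4u$. The dual basis is proportional to $(u,\ u^2,\ 2\sqrt2,\ 2\sqrt2\,\varphi)$. We claim that every round consists of the four operations
\[
x_2\mapsto x_2-4x_1,\qquad x_1\mapsto x_1-4x_2,\qquad x_4\mapsto x_4-x_3,\qquad x_3\mapsto x_3-x_4 .
\]
Together these divide $(x_1,x_2)$ by $\varphi^6$ and $(x_3,x_4)$ by $\varphi^2$, so the claim implies that the run is not periodic.

Assume that the claim holds up to a given step. If the pivot is $3$ or $4$, the stated digit is the only admissible one. If the pivot is $1$ or $2$, then up to a common factor the candidates are
\[
v=1+cu+2\sqrt2\,q,\qquad 0\le c\le4,\quad q\in\Z[\varphi],\quad (c,q)\ne(0,0).
\]
For $c=0,\dots,4$, the number $1+cu$ equals $1$, $2\varphi^2$, $\sqrt5\,u$, $2\varphi^4$, $u^2$, respectively. So among the candidates with $q=0$, only the one with $c=4$ is a unit. It suffices to show that no candidate with $q\ne0$ is a unit.

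Suppose that one is. After dividing by a power of $\varphi$, we may write it as $g+2\sqrt2\,q$ with $g\in\{1,2,\sqrt5\}$ and $q\neq 0$. Its relative norm $\eta=g^2-8q^2$ is a unit of $\Z[\varphi]$. This rules out $g=2$, so $\eta\equiv1\pmod4$. Modulo $4$, the element $\varphi$ has order $6$ and $-1$ is not among its powers. Hence $\eta=\varphi^{6n}$ for some $n\in\Z$. Both conjugates of $\eta$ are at most $g^2\le5<\varphi^6$, so $n=0$. Then $8q^2\in\{0,4\}$, which is impossible for a non-zero algebraic integer $q$.

\end{document}
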